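\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Hypergeometric groups of given signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Which integral hypergeometric groups preserve a form with exactly $q$ negative squares?
To state the problem precisely, call $(P,Q)$ a {\sl cyclotomic pair of degree $n$} if $P$ and $Q$ are coprime
products of cyclotomic polynomials, both of degree $n\ge 1$. Their companion matrices generate a subgroup of
$GL_n(\Z)$, which is the monodromy group of a hypergeometric equation of order $n$. Write the roots of $P$ and $Q$ as
$e^{2\pi i\alpha_j}$ and $e^{2\pi i\beta_j}$, with the $\alpha_j$ and the $\beta_j$ in non-decreasing order in $[0,1)$.
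Beukers and Heckman \cite[Section 4]{BH} showed that the group preserves a non-degenerate Hermitian form, whose
signature $(n-q,q)$, normalized so that $q\le n/2$, is given by
\begin{equation}
\label{1.1}
n-2q = \Big| \sum_{j=1}^{n} (-1)^{j+m_j}\Big|, \qquad m_j = \#\{k:\ \beta_k<\alpha_j\}.
\end{equation}
We call this the signature of the pair. When $q<n/2$ the group is orthogonal, and $q$ is the real rank of the
ambient group $O(n-q,q)$. We wish to find all pairs with a given value of $q$.

The case $q=0$ is that of finite monodromy, and it occurs precisely when the roots of $P$ and $Q$ {\sl interlace} on the
unit circle. These pairs were determined in \cite{BH}. In the form given by Bober \cite{Bob} (an elementary proof is due to
Soundararajan \cite[Theorem 1.1]{Sou}), after possibly exchanging $P$ and $Q$ one has
$P/Q=\prod_i (z^{a_i}-1)/\prod_j (z^{b_j}-1)$, where $(a_1,\ldots;b_1,\ldots)$ is one of
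\begin{equation}
\label{1.2}
(a+b;\, a, b), \qquad (2a,2b;\, a,b,a+b), \qquad (2a,b;\, a,2b,a-b),
\end{equation}
or a multiple of one of fifty two sporadic tuples, each having at most nine entries. The hyperbolic case $q=1$ was
treated by Fuchs, Meiri and Sarnak \cite{FMS}. For $q\ge 2$ there are tables in low degree (see for instance \cite{BS}) and
constructions of special families \cite{Ven}, but we know of no classification for any single value of $q$.
Our main result solves the problem for every $q$, up to finitely many exceptions for each $q$.

\begin{theorem} \label{thm1.1} For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property.
Let $q\ge 1$ and $n\ge C_\epsilon q^{2+\epsilon}$. A cyclotomic pair $(P,Q)$ of degree $n$ has signature $(n-q,q)$
if and only if
\begin{equation}
\label{1.3}
\frac{P}{Q} = \frac{P_0}{Q_0} \Big( \frac{A}{B}\Big)^2,
\end{equation}
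where $(P_0,Q_0)$ is an interlacing cyclotomic pair and $(A,B)$ is a cyclotomic pair of degree $q$.
These two pairs are uniquely determined by $(P,Q)$.
\end{theorem}

There are only finitely many pairs $(A,B)$ of degree $q$. So the pairs with $q$ negative squares consist of finitely many
explicit families, each depending on at most two parameters, together with sporadic pairs of degree $O_\epsilon(q^{2+\epsilon})$.
For example, in large degree the groups of signature $(n-2,2)$ are obtained from the Beukers--Heckman list in exactly twenty six
ways, by choosing for $A$ and $B$ two coprime polynomials among
$$
(z-1)^2,\quad (z+1)^2,\quad z^2-1,\quad z^2+1,\quad z^2+z+1,\quad z^2-z+1.
$$

Sporadic pairs do exist. By \eqref{1.1}, the pair $P=z^5-1$, $Q=(z+1)(z^2+1)(z^2+z+1)$ has signature $(3,2)$.
In a factorization \eqref{1.3} we would have $P_0Q_0=PQ$. Exactly two roots of $PQ$ lie on the short arc between the conjugates
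$e^{2\pi i/5}$ and $e^{4\pi i/5}$, so interlacing would make one of these conjugates a root of $P_0$ and the other a root of $Q_0$,
which is impossible. We have not listed the sporadic pairs or computed $C_\epsilon$, and we do not know whether
the exponent $2+\epsilon$ may be lowered to $1$.

The signature is refined by the Hodge numbers of the equation. These form a palindromic vector with sum $n$, whose combinatorial
description we recall in Section 2. Theorem \ref{thm1.1} implies that the middle Hodge number is polynomially bounded in terms of the others.

\begin{theorem} \label{thm1.2} Suppose that the Hodge numbers of a cyclotomic pair of degree $n$, other than the middle one,
have sum $k\ge 1$. Then $n\ll_\epsilon k^{2+\epsilon}$. In particular, only finitely many cyclotomic pairs have a Hodge vector of the
shape $(1,n-2,1)$.
\end{theorem}

Let us outline the argument. Every cyclotomic pair can be written uniquely as
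\begin{equation}
\label{1.4}
R=\frac PQ = \prod_{d\ge 1} (z^d-1)^{\gamma_d}, \qquad \gamma_d\in \Z, \qquad \sum_d d\gamma_d=0,
\end{equation}
with finitely many $\gamma_d$ non-zero. With $\psi(x)=1/2-\{x\}$, we attach to it the step function
\begin{equation}
\label{1.5}
f_R(x) = \sum_d \gamma_d \psi(dx).
\end{equation}
Having $q$ negative squares means that $f_R=\chi+2g$, where $\chi$ takes the values $\pm 1/2$ and $g$ has total variation $2q$.
The task is to show that $\chi$ and $g$ are again of the form \eqref{1.5}. We prove first that only a bounded number of terms in \eqref{1.5} have $d$
much larger than $q$. Hence either $n$ is small, or the sum splits into a slowly varying part and a short, rapidly oscillating part.
Averaging out the oscillation identifies $\chi$ and $g$ outside a set of small measure, and two rigidity lemmas remove this exceptional set.

Section 2 translates the problem into the language of step functions. Section 3 contains the rigidity lemmas, and Section 4 the
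splitting. The two theorems are proved in Sections 5 and 6.

We close the introduction with some remarks on related work. For $q=1$ one must have $A/B=((z-1)/(z+1))^{\pm 1}$. In that case the
shape \eqref{1.3} is visible in \cite{FMS}, and is pointed out in terms of factorial ratios in the introduction of \cite{Sou}.
If complex coefficients are allowed, then \eqref{1.3} is an instance of the factorization of functions with finitely many negative
squares \cite{DLLS}. The content of Theorem \ref{thm1.1} is that for large $n$ the factors have rational coefficients.
Mean square estimates for the number of terms in a bounded sum of saw-tooth functions are due to Bell and Bober \cite{BB} and
Soundararajan \cite{Sou}, and Proposition \ref{prop4.2} adapts this idea to allow an error of given total variation.
Lemma \ref{lem3.1} rests on a compactness principle for subgroups of a torus that goes back to Lawrence \cite{Law}.

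\section{The signature as a count of steps}

\noindent All our functions are defined on $\R/\Z$ and are piecewise linear, and identities between them are understood to hold away from
finitely many points. By a {\sl saw-tooth sum} we mean a finite sum $\sum_d \gamma_d\psi(dx)$ with $d\ge 1$ and $\gamma_d\in\Z$.
Since $\psi(-x)=-\psi(x)$, this is the same as a sum $\sum_i \psi(a_ix)$ over non-zero integers $a_i$.
Such a function has mean zero, and it is a step function exactly when $\sum_d d\gamma_d=0$.

The function $\psi(dx)$ jumps by $1$ at each multiple of $1/d$. Therefore the jump of $f_R$ at $\theta$ is the order of $R$ at
$e^{2\pi i\theta}$, and $f_R$ has total variation $2n$. Clearly $f_{RR'}=f_R+f_{R'}$. A pair interlaces exactly when $f_R$ takes
two adjacent values only, and since $f_R$ is odd these values are then $\pm 1/2$.

Break each jump of $f_R$ into steps of size one, and say that a step between the values $y-1/2$ and $y+1/2$ has {\sl height} $y$.
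Let $h_y$ be the number of upward steps of height $y$. By periodicity it is also the number of downward steps of that height.
The $h_y$ are the Hodge numbers of the pair, with $h_0$ the middle one. This was conjectured by Corti and Golyshev \cite{CG} and proved by
Fedorov \cite{Fed}, and for our purposes it may serve as the definition.

The height of the step at $\alpha_j$ is $j-m_j$ plus a constant. Thus \eqref{1.1} says that if the heights are divided into their two classes
modulo $2$, then one class contains $n-q$ upward steps and the other contains $q$.

\begin{lemma} \label{lem2.1} Let $n>2q$. A cyclotomic pair of degree $n$ has signature $(n-q,q)$ if and only if
\begin{equation}
\label{2.1}
f_R=\chi+2g,
\end{equation}
where $\chi$ is a step function with values $\pm 1/2$, and $g$ is a step function with integer jumps and total variation $2q$.
The functions $\chi$ and $g$ are then unique.
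\end{lemma}
\begin{proof} Choose one of the two classes of heights, say $c+2\Z$. Each value $f_R(x)$ is at distance $1/2$ from exactly one
element of $c+2\Z$. Calling this element $2g(x)$, we obtain a decomposition \eqref{2.1} in which $\chi=\pm 1/2$ and $g$ has integer jumps.
Conversely, every such decomposition arises in this way from one of the two classes.

At a point where $g$ jumps by $s$, the function $f_R$ crosses exactly $|s|$ elements of the other class $c+1+2\Z$.
So the total variation of $g$ is twice the number of upward steps in that other class. This gives the equivalence, and the uniqueness
follows because $n-q\neq q$.
\end{proof}

\section{Two rigidity lemmas}

\noindent Both results of this section say that a property of a saw-tooth sum which holds outside a small set must hold everywhere.
The first concerns sums with a bounded number of terms.

\begin{lemma} \label{lem3.1} For every $\ell$ there is a constant $c(\ell)>0$ such that, for all non-zero integers $a_1,\ldots,a_\ell$, the set of
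$x\in\R/\Z$ with $|\sum_{i=1}^{\ell} \psi(a_ix)|>1/2$ has measure either $0$ or at least $c(\ell)$.
\end{lemma}
\begin{proof} Suppose that $a^{(j)}\in \Z^\ell$ is a sequence for which these measures are positive and tend to $0$. After passing to a subsequence, we may
assume for each $m\in\Z^\ell$ that $m\cdot a^{(j)}$ is either zero for all large $j$, or non-zero for all large $j$.
The vectors of the first kind form a subgroup $\Lambda$ of $\Z^\ell$. Let $T\subset(\R/\Z)^\ell$ be its annihilator.

Since $\Lambda$ is finitely generated, the circle $\{xa^{(j)}\}$ is contained in $T$ for all large $j$. Comparing Fourier coefficients, we see that
the uniform measures on these circles converge weakly to the Haar measure of $T$. The set
$$
U=\Big\{ \theta\in T:\ \theta_i\neq 0 \text{ for all } i,\ \ \Big|\sum_i \psi(\theta_i)\Big|>\frac 12\Big\}
$$
is open in $T$. It is non-empty because it meets our circles, and so it has positive Haar measure.
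By weak convergence, the measure of $\{x:\ xa^{(j)}\in U\}$ has positive lower limit, which is a contradiction.
\end{proof}

The second lemma allows any number of terms.

\begin{lemma} \label{lem3.2} Let $G=\sum_{d\le D}\gamma_d\psi(dx)$ be a saw-tooth sum which is a step function, and suppose that some jump of $G$ is odd.
Then the values of $G$ fall into two classes modulo $2$, and each class is attained on a set of measure $\gg (\log\log 10D)^{-2}$.
\end{lemma}
\begin{proof} The jump of $G$ at a reduced fraction depends only on its denominator. So the set $Z$ of points with an odd jump consists of all
reduced fractions with denominators in a certain set $\mathcal M\subset[1,D]$. Put
$$
N=|Z|=\sum_{m\in\mathcal M}\varphi(m), \qquad N'=\sum_{m\in \mathcal M} m,
$$
and note that $N'\ll N\log\log 10D$. The set $Z$ cuts the circle into $N$ arcs, on which the two classes alternate.

For given $m$ and $m'$, the differences $a/m-a'/m'$, with $a \bmod m$ and $a'\bmod m'$, cover each multiple of $1/[m,m']$ in $\R/\Z$ exactly $(m,m')$ times.
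Hence at most $\lambda mm'$ of them lie in $(0,\lambda]$. Summing over $m$ and $m'$, at most $\lambda N'^2$ of our arcs have length $\le \lambda$.
Take $\lambda=N/(4N'^2)$. Each class occupies $N/2$ arcs, and at least $N/4$ of these are longer than $\lambda$. Their total length is at least $N^2/(16N'^2)$.
\end{proof}

\section{Separating the large terms from the small}

\noindent In this section $f=f_R$ is given by \eqref{1.5} and satisfies \eqref{2.1} with $q\ge 1$. We fix $0<\epsilon\le 1$.

From $\psi(x)=\sum_{k\neq 0} e^{2\pi ikx}/(2\pi ik)$ we find that
\begin{equation}
\label{4.1}
2\pi i k \widehat f(k)=\sum_{d|k} d\gamma_d \qquad (k\ge 1),
\end{equation}
and the same formula holds for any saw-tooth sum. Taking $k$ to be the least $d$ with $\gamma_d\neq 0$ shows that
\begin{equation}
\label{4.2}
\int_0^1 |F(x)|\,dx \ge \frac{1}{2\pi} \qquad \text{for every non-zero saw-tooth sum } F.
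\end{equation}
Since $g$ has total variation $2q$, we have $|2\pi k\widehat g(k)|\le 2q$. Applying M\"obius inversion to \eqref{4.1} therefore gives
\begin{equation}
\label{4.3}
|\gamma_d-\eta_d|\le \frac{4q\tau(d)}{d}, \qquad \text{where}\quad \eta_d=2\pi i\sum_{k|d}\mu(d/k)\frac kd\, \widehat\chi(k),
\end{equation}
and $\tau$ denotes the divisor function.

\begin{lemma} \label{lem4.1} For any set $\mathcal D$ of $\ell\ge 1$ natural numbers,
$\sum_{d\in\mathcal D}|\eta_d|\ll \sqrt{\ell}\,\log 2\ell$.
\end{lemma}
\begin{proof} By Parseval's formula $\sum_k|\widehat\chi(k)|^2=1/4$, and so the Cauchy--Schwarz inequality gives
$$
\Big(\sum_{d\in\mathcal D}|\eta_d|\Big)^2 \le \pi^2\sum_{k\ge 1}\Big(\sum_{\substack{d\in\mathcal D\\ k|d}}\frac kd\Big)^2
\le \pi^2\zeta(2)\sum_{d,d'\in\mathcal D}\frac{(d,d')^2}{dd'}.
$$
Fix $d$, and write $d'/d=b/c$ in lowest terms. The summand is $1/(bc)$, and different $d'$ give different pairs $(b,c)$.
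The pairs with $b,c\le \ell$ contribute at most $(1+\log \ell)^2$, and the remaining ones at most $\ell\cdot(1/\ell)=1$.
Summing over $d$ proves the lemma.
\end{proof}

\begin{proposition} \label{prop4.2} There is an absolute constant $\ell_0$, and a number $M$ depending only on $q$ and $\epsilon$, such that
$$
\sum_{d>M}|\gamma_d|\le \ell_0 \qquad\text{and}\qquad \sum_{d\le M} d|\gamma_d|\ll_\epsilon q^{2+\epsilon/2}.
$$
\end{proposition}
\begin{proof} By the divisor bound we may choose an integer $M\ll_\epsilon q^{1+\epsilon/4}$ such that $8q\tau(d)\le d$ for all $d>M$.
Let $\mathcal D$ be the set of $d>M$ with $\gamma_d\neq 0$, and suppose that it has $\ell\ge 1$ elements. Since the $\gamma_d$ are integers,
\eqref{4.3} gives $|\gamma_d|\le 2|\eta_d|$ for $d\in\mathcal D$. By Lemma \ref{lem4.1},
$$
\ell\le \sum_{d>M}|\gamma_d|\ll \sqrt\ell\,\log 2\ell.
$$
Thus $\ell$ is absolutely bounded, and hence so is the sum. For the small terms, \eqref{4.3} and Lemma \ref{lem4.1} give
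$$
\sum_{d\le M} d|\gamma_d| \le M\sum_{d\le M}|\eta_d|+4q\sum_{d\le M}\tau(d) \ll (M^{3/2}+qM)\log 2M \ll_\epsilon q^{2+\epsilon/2}. \qedhere
$$
\end{proof}

\begin{proposition} \label{prop4.3} Suppose that $n\ge C_\epsilon q^{2+\epsilon}$ with $C_\epsilon$ sufficiently large, and put $\delta=1/\log n$.
Then there is an integer $D\le 2n^2$ with $\gamma_D\neq 0$ such that
$$
\sum_{d\ge D}|\gamma_d|\le \ell_0 \qquad\text{and}\qquad V:=q+\sum_{d<D}d|\gamma_d|\le \delta^2 D.
$$
\end{proposition}
\begin{proof} List the integers $d>M$ with $\gamma_d\neq 0$ as $d_1<\ldots<d_t$, so that $0\le t\le \ell_0$. Put
$$
V_j=q+\sum_{d\le M}d|\gamma_d|+\sum_{i\le j}d_i|\gamma_{d_i}| \qquad (0\le j\le t).
$$
The total variation $2n$ of $f$ is at most $V_t$. If $V_{j-1}>\delta^2d_j$ for every $1\le j\le t$, then
$$
2n\le V_t\le (1+\ell_0\delta^{-2})^{\ell_0}V_0\ll_\epsilon (\log n)^{2\ell_0}\, n^{(2+\epsilon/2)/(2+\epsilon)},
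$$
which is false for large $n$. So $V_{j-1}\le \delta^2d_j$ for some $j$, and we take $D=d_j$.

Finally, $d_t$ is the largest $d$ with $\gamma_d\neq0$, so the $d_t$-th cyclotomic polynomial divides $P$ or $Q$.
Hence $\sqrt{d_t/2}\le \varphi(d_t)\le n$, and $D\le 2n^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}

\noindent We may assume that $\epsilon\le 1$ and $C_\epsilon>2$. If \eqref{1.3} holds, then
$$
f_{P/Q}=f_{P_0/Q_0}+2f_{A/B}
$$
is a decomposition as in Lemma \ref{lem2.1}. That lemma shows that the signature is $(n-q,q)$, and that the two factors are unique.

Conversely, suppose that the signature is $(n-q,q)$, and write $f=f_{P/Q}=\chi+2g$ as in \eqref{2.1}. Let $\delta$, $D$ and $V$ be as in
Proposition \ref{prop4.3}. By enlarging $C_\epsilon$ we may take $n$ as large, and $\delta$ as small, as we please.
The implied constants below are absolute. Split $f=u+v$, where
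$$
u(x)=\sum_{d<D}\gamma_d\psi(dx), \qquad v(x)=\sum_{d\ge D}\gamma_d\psi(dx)=\sum_{i=1}^{\ell}\psi(a_ix).
$$
Here $v\neq 0$, $\ell\le \ell_0$, and $|a_i|\ge D$. Put $s=\sum_{d<D}d\gamma_d$. Then $|s|\le V$, the function $u$ has slope $-s$ between its jumps, and
$\sum_i a_i=-s$ by \eqref{1.4}. We shall determine the function
\begin{equation}
\label{5.1}
w=u-2g=\chi-v.
\end{equation}

\subsection{Averaging out the large terms} Let $I_x=[x,x+\delta/V]$. Call $x$ {\sl good} if $I_x$ contains no jump of $u$ or of $g$.
These two functions together have at most $2V$ jumps, so the points that are not good form a set of measure at most $2\delta$.

The integral of $\psi(a_iy)$ over any interval is at most $1/|a_i|\le \delta^2/V$ in size. Hence for all $x$
\begin{equation}
\label{5.2}
\Big|\frac{1}{|I_x|}\int_{I_x}v(y)\,dy\Big|\le \ell_0\delta.
\end{equation}
If $x$ is good, then $w=u-2g$ is linear on $I_x$ and varies there by $|s|\delta/V\le \delta$. Averaging the identity $w=\chi-v$ over $I_x$, we obtain
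\begin{equation}
\label{5.3}
|w(x)|\le \tfrac 12+(\ell_0+1)\delta \qquad\text{for all good } x.
\end{equation}
On the other hand $\psi(y)\equiv 1/2-y \pmod 1$, so that \eqref{5.1} gives
\begin{equation}
\label{5.4}
w(x)\equiv \frac{1-\ell}{2}-sx \pmod 1.
\end{equation}

It cannot happen that $s=0$ and $\ell$ is even. Indeed, in that case \eqref{5.3} and \eqref{5.4} show that for good $x$ the function $w$ is a constant
$\pm 1/2$ on $I_x$. Then $v=\chi-w$ does not change sign on $I_x$, and by \eqref{5.2} the mean of $|v|$ over $I_x$ is at most $\ell_0\delta$.
For the remaining $x$ this mean is at most $\ell_0/2$. Integrating over $x$ gives $\int_0^1|v|\le 2\ell_0\delta$, contrary to \eqref{4.2}.

\subsection{Finding the interlacing pair} In the cases that remain, define a saw-tooth sum $w_0$ by
$$
w_0(x)=\begin{cases}
\psi(sx) &\text{if $s\neq 0$ and $\ell$ is even,}\\
\psi(2sx)-\psi(sx)=\psi(sx+1/2) &\text{if $s\neq 0$ and $\ell$ is odd,}\\
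0 &\text{if $s=0$ and $\ell$ is odd.}
\end{cases}
$$
By \eqref{5.4} the difference $w-w_0$ takes integer values. If $x$ is good and $w(x)\neq w_0(x)$, then \eqref{5.3} forces
$|w_0(x)|\ge 1/2-(\ell_0+1)\delta$. Now $w_0$ is either zero or uniformly distributed on $[-1/2,1/2]$, and therefore
\begin{equation}
\label{5.5}
\operatorname{meas}\{x:\ w(x)\neq w_0(x)\}\ll \delta.
\end{equation}

Consider $F=v+w_0=\chi+(w_0-w)$. This is a saw-tooth sum with at most $\ell_0+2$ terms, and it is a step function with values in $\Z+1/2$.
By \eqref{5.5}, the set where $|F|>1/2$ has measure $O(\delta)$. For small $\delta$, Lemma \ref{lem3.1} shows that this measure is zero.
Thus $F$ takes only the values $\pm1/2$, and so $F=f_{P_0/Q_0}$ for an interlacing cyclotomic pair $(P_0,Q_0)$.

\subsection{The remaining factor is a square} Put $G=f-F=u-w_0$. This is a step function, and since $2|s|\le 2V\le D$ it is a saw-tooth sum
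in which every term has $d\le D\le 2n^2$. Moreover
\begin{equation}
\label{5.6}
G-2g=w-w_0=\chi-F\in\{-1,0,1\}.
\end{equation}
The function $2g$ is constant modulo $2$. By \eqref{5.5} and \eqref{5.6}, the values of $G$ therefore lie in a single class modulo $2$ outside a set of
measure $O(1/\log n)$. If $G$ had an odd jump, then by Lemma \ref{lem3.2} this set would have measure $\gg(\log\log n)^{-2}$, which is impossible for large $n$.

So all jumps of $G$ are even, and $G-2g$ is constant modulo $2$. It vanishes on a set of positive measure, and by \eqref{5.6} it must then vanish
identically. Now $G=f_{R_1}$ with $R_1=(P/Q)/(P_0/Q_0)$, and the jumps of $G$ are the orders of $R_1$ at roots of unity.
Hence every cyclotomic polynomial occurs in $R_1$ to an even power. We conclude that $R_1=(A/B)^2$, where $A$ and $B$ are coprime products
of cyclotomic polynomials of equal degree. Since $f_{A/B}=g$ has total variation $2q$, this degree is $q$. This establishes \eqref{1.3}. \qed

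\section{Proof of Theorem \ref{thm1.2}}

\noindent Here $k=n-h_0$. We may assume that $n\ge C_\epsilon k^{2+\epsilon}$ with $C_\epsilon>2$ as above, and we shall show that then $n\ll k^2$.
Since $h_0>0$, the heights are integers. The heights that occur are consecutive, and they include $0$ and at least one other value.
So the number $q$ of upward steps of odd height satisfies $1\le q\le k$, and the signature is $(n-q,q)$. By Theorem \ref{thm1.1},
$$
f_{P/Q}=f_{P_0/Q_0}+2g, \qquad g=f_{A/B},
$$
where $(P_0,Q_0)$ is an interlacing pair of some degree $n_0\ge n-2q$.

The function $g$ has mean zero and total variation $2q$, so that $|g|\le q$. By \eqref{4.2} there are at most $2q$ disjoint open arcs, of total length at least
$1/(2\pi q)$, on each of which $g$ is a non-zero constant. Every jump of $f_{P_0/Q_0}$ inside one of these arcs is a step of $f_{P/Q}$ of height $2g\neq 0$.
There are thus at most $2k$ such jumps.

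On the other hand, the $2n_0$ jumps of $f_{P_0/Q_0}$ are evenly spread. By the classification recalled around \eqref{1.2}, this function is a sum of at
most nine terms $\pm\psi(dx)$. Its jumps lie in the union of the corresponding subgroups $\frac1d\Z/\Z$, and whether a point is a jump depends only on which
of these subgroups contain it. By inclusion-exclusion, the indicator function of the set of jumps is a signed sum of $O(1)$ indicator functions of
finite subgroups of $\R/\Z$. An arc of length $\lambda$ therefore contains $2n_0\lambda+O(1)$ jumps. Summing over our arcs gives
$$
\frac{n_0}{\pi q}-O(q)\le 2k,
$$
and so $n\le n_0+2q\ll kq+q^2\ll k^2$. \qed

\end{document}
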